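\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\CT}{\mathrm{C}^\infty_{\mathrm{c}}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Singular equivariant asymptotics without desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note deals with oscillatory integrals whose phase is the moment map of an
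orthogonal action on $\rn$ of a compact, connected Lie group $G$ with Lie
algebra $\g$. Such integrals arise in equivariant cohomology
\cite{witten,jeffrey-kirwan} and, in a related form, in the spectral theory of
invariant operators \cite{cassanas-ramacher}. They read
\begin{equation}\label{eq:I}
I(\mu)=\int_{T^\ast\rn}\int_\g e^{i\ip{Xx,\xi}/\mu}\,a(x,\xi,X)\,dX\,d\xi\,dx,
\qquad \mu>0,
\end{equation}
with $a\in\CT(T^\ast\rn\times\g)$. The critical set of the phase is singular in
general. Nonetheless, the main theorem of Ramacher \cite{ramacherI} asserts that
\[
I(\mu)=(2\pi\mu)^\kappa L_0+O(\mu^{\kappa+1}),\qquad \mu\to0^+,
\]
where $\kappa$ is the dimension of a principal orbit, and $L_0$ is the usual
stationary phase coefficient, integrated over the regular part of the critical
set. The argument in \cite{ramacherI} rests on iterated monoidal transformations
along chains of isotropy types, followed by an analysis of the transformed phase
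and uniform stationary phase estimates. It was carried over to manifolds in
\cite{ramacherII,ramacher16}, in the second paper with an additional power of
$\log\mu$ in the remainder.

We shall give a short proof of this theorem, with no logarithmic loss, which
uses neither monoidal transformations, nor induction over isotropy types, nor
the stationary phase theorem. It consists of two independent statements. First,
\emph{$I(\mu)$ is smooth up to $\mu=0$}. To see this, we pass to a maximal torus
and write $I(\mu)$ as a finite sum of integrals over simplicial cones, on each
of which a linear substitution removes $\mu$ from the denominator. Second,
\emph{$\mu^{-\kappa}I(\mu)$ tends to $(2\pi)^\kappa L_0$}. This follows from
dominated convergence, and no rate is needed, since Taylor's formula then
supplies the remainder. In fact, it supplies a complete expansion in integer
powers of $\mu$.

The earlier work closest to our first step is that of Delarue--Ramacher
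\cite{delarue-ramacher}. For Hamiltonian actions of the circle, they obtain a
complete expansion without desingularization by combining Whitney's theorem on
even functions \cite{whitney}, a Fourier transform on the Lie algebra, a
splitting of the integral, and a Taylor expansion. They also describe all the
coefficients geometrically, which we do not attempt. The passage to a maximal
torus by Weyl's integration formula is familiar from Jeffrey--Kirwan
\cite{jeffrey-kirwan}, and is used for the residue formulae of
\cite{ramacher16}. The description of a linear torus action by a linear map on
an orthant is classical, see Guillemin--Lerman--Sternberg \cite{gls}, and so is
the use of simplicial cones in asymptotic analysis, see Varchenko
\cite{varchenko}. What appears to be new is that these tools together give
smoothness at $\mu=0$ for every $G$, and thereby separate the remainder estimate
from the orbit structure.

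\section{Orthogonal actions and the critical set}

Fix an $\Ad(G)$-invariant inner product on $\g$, for instance
$\operatorname{tr}({}^tAB)$ if $G\subset\mathrm{O}(n)$. Subspaces of $\g$ and
$\rn$ carry the induced Lebesgue measures, and determinants refer to orthonormal
bases. For $x\in\rn$, let $G_x$ be the isotropy group, $\g_x$ its Lie algebra,
and $N_x=(\g\cdot x)^\perp$ the normal space to the orbit. Denote by
$U\subset\rn$ the set of points whose isotropy group is of principal type, and
by $\kappa$ the common dimension of their orbits. We shall use the slice theorem
and the principal orbit theorem in the following form, see Bredon \cite{bredon},
Chapter IV, or Duistermaat--Kolk \cite{duistermaat-kolk}, Chapter 2.
\begin{itemize}
\item[(a)] $U$ is open, and its complement has measure zero.
\item[(b)] If $x\in U$, then $G_x$ acts trivially on $N_x$.
\item[(c)] For every $x\in\rn$ and all sufficiently small $v\in N_x$, one has
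$G_{x+v}=G_x\cap G_v$.
\end{itemize}

The moment map of the action on $T^\ast\rn\simeq\rn\times\rn$ is
$\mathbb J(x,\xi)(X)=\ip{Xx,\xi}$, and we write $\psi(x,\xi,X)$ for this
expression. As $\g$ acts by skew-symmetric matrices, the critical set of $\psi$
is
\[
\Cc=\{(x,\xi,X):\ \xi\in N_x,\ Xx=X\xi=0\}.
\]
Its regular part is, as in \cite{ramacherI},
\[
\Reg\Cc=\{(x,\xi,X)\in\Cc:\ G_x\cap G_\xi\text{ is of principal type}\}.
\]
By (b), the part of $\Cc$ lying over $U$ is contained in $\Reg\Cc$, and equals
\[
\Cc_U=\{(x,\xi,B):\ x\in U,\ \xi\in N_x,\ B\in\g_x\}.
\]
The map $X\mapsto Xx$ has constant rank $\kappa$ for $x\in U$. Hence $\Cc_U$ is
a smooth vector bundle over $U$, and has codimension $2\kappa$ in
$T^\ast\rn\times\g$. For $x\in U$ we finally introduce the isomorphism
\[
T_x:\g_x^\perp\longrightarrow\g\cdot x,\quad A\longmapsto Ax,
\qquad\text{and put}\qquad V(x)=|\det T_x|.
\]
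The function $V$ is positive, continuous, and $G$-invariant on $U$.

\section{Reduction to a maximal torus. Smoothness at $\mu=0$}

Let $\tf\subset\g$ be the Lie algebra of a maximal torus, and $dg$ the
normalized Haar measure. Weyl's integration formula, see Duistermaat--Kolk
\cite{duistermaat-kolk}, Section 3.14, states that for continuous $u$ of compact
support
\begin{equation}\label{eq:weyl}
\int_\g u(X)\,dX=\int_\tf\int_G u(\Ad(g)Y)\,dg\;P(Y)\,dY,
\end{equation}
where $P$ is a constant multiple of the product of all the roots. We only need
to know that $P$ is a polynomial.

\begin{lemma}\label{lem:orthant}
There are a linear map $\Lambda:\rn\to\tf$ and a smooth function $f$ on
$(0,\infty)^n\times\tf$ such that
\begin{equation}\label{eq:orthant}
I(\mu)=\int_{(0,\infty)^n}f(s,\Lambda s/\mu)\,ds,\qquad\mu>0,
\end{equation}
and, for all multi-indices $\alpha$ and all $M\ge0$,
\begin{equation}\label{eq:decay}
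|\partial_s^\alpha f(s,\eta)|\le C_{\alpha,M}\,(1+|s|+|\eta|)^{-M}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $(x,\xi)$ with $z=x+i\xi\in\mathbb C^n$. Since
$\psi(gz,\Ad(g)Y)=\psi(z,Y)$, formula \eqref{eq:weyl} and the substitution
$z\mapsto gz$ give
\[
I(\mu)=\int_{\mathbb C^n}\int_\tf e^{i\psi(z,Y)/\mu}\,b(z,Y)\,dY\,dz,
\qquad b(z,Y)=P(Y)\int_G a(gz,\Ad(g)Y)\,dg,
\]
where $b\in\CT(\mathbb C^n\times\tf)$. By skew-symmetry,
$\psi(z,Y)=\frac i2\,z^\ast Yz$. The matrices $\frac i2Y$, $Y\in\tf$, are
Hermitian and commute. After a unitary change of the variable $z$, we may
therefore assume that
\[
\psi(z,Y)=\sum_{j=1}^n|z_j|^2\ip{\lambda_j,Y}
\qquad\text{with }\lambda_1,\dots,\lambda_n\in\tf .
\]
Put $\Lambda s=\sum s_j\lambda_j$, and define for $(r,\eta)\in\rn\times\tf$
\[
h(r,\eta)=2^{-n}\int_{[0,2\pi]^n}\int_\tf e^{i\ip{\eta,Y}}\,
b(r_1e^{i\theta_1},\dots,r_ne^{i\theta_n},Y)\,dY\,d\theta .
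\]
In the polar coordinates $z_j=\sqrt{s_j}\,e^{i\theta_j}$ we obtain
\eqref{eq:orthant} with $f(s,\eta)=h(\sqrt{s_1},\dots,\sqrt{s_n},\eta)$.

Now, $h$ is a Schwartz function which vanishes for large $|r|$ and is even in
each $r_j$. These properties are inherited by
\[
D_jh(r,\eta):=\frac1{2r_j}\,\partial_{r_j}h(r,\eta)
=\frac12\int_0^1(\partial_{r_j}^2h)(r_1,\dots,tr_j,\dots,r_n,\eta)\,dt .
\]
Indeed, the first expression controls the support, and the second one gives
smoothness, evenness, and the decay of all derivatives in $\eta$. As
$\partial_s^\alpha f(s,\eta)=(D^\alpha h)(\sqrt{s_1},\dots,\sqrt{s_n},\eta)$,
the estimate \eqref{eq:decay} follows.
\end{proof}

The kernel of $\Lambda$ may run through the interior of the orthant. We shall
subdivide the orthant so that this kernel meets each piece in a face, and then
rescale the edges which do not belong to that face.

\begin{proposition}\label{prop:smooth}
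The function $I(\mu)$ extends to a smooth function on $[0,\infty)$.
\end{proposition}

\begin{proof}
Choose linear coordinates on $\tf$, and let $|\cdot|_1$ be the corresponding
$\ell^1$-norm. Cut the orthant along the zero sets of those coordinates of
$\Lambda s$ which do not vanish identically. This produces finitely many convex
polyhedral cones, which we subdivide by triangulating their cross-sections with
the hyperplane $\sum s_j=1$. Up to a null set, $(0,\infty)^n$ is then a finite
disjoint union of cones
\[
\Gamma=\{t_1v_1+\dots+t_nv_n:\ t_1,\dots,t_n>0\},
\]
where $v_1,\dots,v_n\in[0,\infty)^n$ form a basis of $\rn$, and no coordinate of
$\Lambda s$ changes sign on $\overline\Gamma$. It suffices to treat the
contribution of one such cone to \eqref{eq:orthant}.

Number the $v_j$ so that $\Lambda v_j\ne0$ for $j\le k$ and $\Lambda v_j=0$ for
$j>k$, where $0\le k\le n$. Decompose $s\in\Gamma$ accordingly as $s=s'+s''$,
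with $s'=\sum_{j\le k}t_jv_j$. Then $\Lambda s''=0$. By the sign condition there
is no cancellation in $\Lambda s'$, so that for some $c>0$
\begin{equation}\label{eq:nocancel}
|\Lambda s'|_1=\sum_{j\le k}t_j\,|\Lambda v_j|_1\ge c\,|s'| .
\end{equation}
The substitution $s\mapsto\mu s'+s''$ maps $\Gamma$ onto itself, and yields
\[
\int_\Gamma f(s,\Lambda s/\mu)\,ds=\mu^kF(\mu),\qquad
F(\mu)=\int_\Gamma f(\mu s'+s'',\Lambda s')\,ds .
\]
Since $s'$ and $s''$ have non-negative entries, $|\mu s'+s''|\ge|s''|$. From
\eqref{eq:decay} and \eqref{eq:nocancel} we thus get, for all $m$ and $M$,
\[
\big|\partial_\mu^m\big[f(\mu s'+s'',\Lambda s')\big]\big|
\le C\,|s'|^m\,(1+|s''|+|s'|)^{-M}\le C\,(1+|s|)^{m-M},
\]
with $C$ independent of $\mu>0$ and $s\in\Gamma$. For $M>m+n$ the right-hand
side is integrable. Consequently, $F$ is smooth on $(0,\infty)$, and each of its
derivatives is bounded there. It therefore extends smoothly to $[0,\infty)$.
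\end{proof}

\section{Computation of the leading term}

We return to the variables $(x,\xi,X)$. In order to apply dominated convergence,
we need the following lemma. It expresses the known fact that the orbit space
has locally finite volume, and we derive it from the classical observation that
a normal space meets every orbit, compare Dadok \cite{dadok}.

\begin{lemma}\label{lem:integrable}
For every $R>0$, the function $1/V$ is integrable on $U_R=\{x\in U:|x|<R\}$.
\end{lemma}

\begin{proof}
Fix $x_0\in U$, and write $H=G_{x_0}$, $\h=\g_{x_0}$, $N=N_{x_0}$. If $y$
maximizes $\ip{\cdot,x_0}$ on a given orbit, then $\ip{y,Xx_0}=-\ip{Xy,x_0}=0$
for all $X\in\g$, that is, $y\in N$. Hence the map
\[
\Phi:G/H\times(N\cap U_R)\longrightarrow U_R,\qquad(gH,y)\longmapsto gy,
\]
which is well defined by (b), is surjective. Both sides have dimension $n$. Give
$G/H$ the invariant metric induced by $\h^\perp$. For $y\in N\cap U_R$, the
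algebra $\g_y$ contains $\h$ and has the same dimension, so that $\g_y=\h$. The
differential of $\Phi$ at $(H,y)$ is therefore
\[
\h^\perp\times N\ni(A,v)\longmapsto T_yA+v .
\]
By Hadamard's inequality, $|\det d\Phi|\le V(y)$ at this point, and by
equivariance $|\det d\Phi|\le V\circ\Phi$ everywhere. As $\Phi$ is surjective,
the area formula gives
\[
\int_{U_R}\frac{dx}{V(x)}
\le\int_{G/H\times(N\cap U_R)}\frac{|\det d\Phi|}{V\circ\Phi}
\le\vol(G/H)\,\vol(N\cap U_R)<\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:limit}
One has
\begin{equation}\label{eq:limit}
\lim_{\mu\to0^+}\frac{I(\mu)}{(2\pi\mu)^\kappa}
=\int_U\int_{\g_x}\int_{N_x}a(x,\xi,B)\,d\xi\,dB\,\frac{dx}{V(x)},
\end{equation}
and the integral on the right converges absolutely.
\end{proposition}

\begin{proof}
Absolute convergence follows from Lemma \ref{lem:integrable}, since $a$ is
bounded and has compact support. Put
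$\hat a(x,\eta,X)=\int_{\rn}e^{i\ip{\eta,\xi}}a(x,\xi,X)\,d\xi$. By (a),
\[
I(\mu)=\int_U\int_\g\hat a(x,Xx/\mu,X)\,dX\,dx .
\]
For fixed $x\in U$, substitute $X=B+\mu T_x^{-1}\eta$ with $B\in\g_x$ and
$\eta\in\g\cdot x$. This gives
\[
\mu^{-\kappa}I(\mu)=\int_U\int_{\g_x}\int_{\g\cdot x}
\hat a(x,\eta,B+\mu T_x^{-1}\eta)\,d\eta\,dB\,\frac{dx}{V(x)} .
\]
Let $a$ be supported in the open ball of radius $R$. Because $B$ is orthogonal
to $T_x^{-1}\eta$, the function $\hat a(x,\eta,B+\mu T_x^{-1}\eta)$ vanishes
unless $|x|<R$ and $|B|<R$. Moreover, it is bounded by
$C(1+|\eta|)^{-\kappa-1}$, with $C$ depending only on $a$. By Lemma
\ref{lem:integrable} and dominated convergence, we may let $\mu\to0^+$ under the
integral sign. It remains to note that, by Fourier inversion in the
$\kappa$-dimensional space $\g\cdot x=N_x^\perp$,
\[
\int_{\g\cdot x}\hat a(x,\eta,B)\,d\eta
=(2\pi)^\kappa\int_{N_x}a(x,\xi,B)\,d\xi .\qedhere
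\]
\end{proof}

\section{Phase analysis on the regular part of the critical set}

The right-hand side of \eqref{eq:limit} is an integral over $\Cc_U$. The next
two lemmas identify it with the stationary phase coefficient on $\Reg\Cc$.

\begin{lemma}\label{lem:full}
$\Reg\Cc$ is a submanifold of codimension $2\kappa$, and $\Cc_U$ is an open
subset of it whose complement has measure zero.
\end{lemma}

\begin{proof}
The linear flow $\varphi_t(x,\xi,X)=(x+t\xi,\xi,X)$ preserves $\psi$, because
$\ip{X\xi,\xi}=0$, and it does not change the group $G_x\cap G_\xi$. It
therefore preserves $\Cc$ and $\Reg\Cc$. By (c), every $p\in\Reg\Cc$ satisfies
\begin{equation}\label{eq:flow}
\varphi_t(p)\in\Cc_U\qquad\text{for all sufficiently small }t\ne0 .
\end{equation}
Thus $\Reg\Cc$ is the union of the sets $\varphi_t(\Cc_U)$, $t\in\R$. Each of
them is open in $\Cc$ and is a submanifold of codimension $2\kappa$, so the same
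holds for $\Reg\Cc$. Let $Z=\Reg\Cc\setminus\Cc_U$. By \eqref{eq:flow}, the set
$\{t:\varphi_t(p)\in Z\}$ is discrete, hence countable, for each $p\in\Reg\Cc$.
By Fubini's theorem, $\varphi_t^{-1}(Z)$ is a null set in $\Reg\Cc$ for almost
every $t$. Since $\varphi_t$ is a diffeomorphism of $\Reg\Cc$, the set $Z$ is
null as well.
\end{proof}

Write $d(\Reg\Cc)$ for the induced Riemannian measure, and $\Hess^\perp\psi(p)$
for the restriction of the Hessian of $\psi$ to the normal space of $\Reg\Cc$ at
$p$.

\begin{lemma}\label{lem:hessian}
The form $\Hess^\perp\psi$ is non-degenerate at every point of $\Reg\Cc$, and on
$\Cc_U$
\[
\frac{d(\Reg\Cc)}{|\det\Hess^\perp\psi|^{1/2}}=\frac{d\xi\,dB\,dx}{V(x)},
\]
where $d\xi\,dB$ is the Lebesgue measure on the fiber $N_x\times\g_x$.
\end{lemma}

\begin{proof}
Let $p=(x,\xi,B)\in\Cc_U$, let $Q$ be the Hessian of $\psi$ at $p$, and let $K$
be the tangent space to $\Cc_U$ at $p$, so that $K\subset\ker Q$. Consider the
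$2\kappa$-dimensional space $W=\{0\}\times(\g\cdot x)\times\g_x^\perp$. For
$(0,\eta,A)\in W$ one has
\[
\psi(x,\xi+\eta,B+A)=\ip{T_xA,\eta},
\]
whence $|\det Q_{|W}|=V(x)^2\ne0$. In particular $K\cap W=\{0\}$, so that $W$ is
a complement of $K$. Let $\gamma>0$ be the volume of the parallelepiped spanned
by an orthonormal basis of $K$ together with one of $W$. Computing this volume
as base times height in two ways, we see that both orthogonal projections
\[
W\longrightarrow K^\perp,\qquad
K\longrightarrow W^\perp=\rn\times N_x\times\g_x
\]
have determinant $\pm\gamma$. The first projection pulls $Q_{|K^\perp}$ back to
$Q_{|W}$, since $K\subset\ker Q$. The second one preserves the $x$-component and
is the identity on the vertical space $\{0\}\times N_x\times\g_x$, so it pulls
the Lebesgue measure of $W^\perp$ back to $d\xi\,dB\,dx$. At $p$ we therefore
have
\[
V(x)=\gamma\,|\det\Hess^\perp\psi|^{1/2},\qquad
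d\xi\,dB\,dx=\gamma\,d(\Reg\Cc),
\]
which proves both assertions on $\Cc_U$. Non-degeneracy means that $\ker Q=K$,
and by \eqref{eq:flow} the flow $\varphi_t$ transports this property to all of
$\Reg\Cc$.
\end{proof}

\section{The main result}

Combining the preceding sections, we recover the main theorem of
\cite{ramacherI}, together with a complete expansion.

\begin{theorem}
Suppose that a compact, connected Lie group $G$ acts orthogonally on $\rn$, with
principal orbits of dimension $\kappa$. For every
$a\in\CT(T^\ast\rn\times\g)$, the integral \eqref{eq:I} satisfies
\[
I(\mu)=(2\pi\mu)^\kappa L_0+O(\mu^{\kappa+1}),\qquad\mu\to0^+,
\]
where $L_0$ is given by the absolutely convergent integral
\begin{equation}\label{eq:L0}
L_0=\int_{\Reg\Cc}\frac{a(x,\xi,X)}{|\det\Hess^\perp\psi(x,\xi,X)|^{1/2}}
\,d(\Reg\Cc)(x,\xi,X).
\end{equation}
More generally, there are constants $L_1,L_2,\dots$ such that for every $m\ge1$
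\[
I(\mu)=(2\pi\mu)^\kappa\sum_{j=0}^{m-1}L_j\,\mu^j+O(\mu^{\kappa+m}).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:full} and \ref{lem:hessian}, the integral \eqref{eq:L0}
coincides with the one in \eqref{eq:limit}, and the same is true with $|a|$ in
place of $a$. Proposition \ref{prop:limit} thus shows that \eqref{eq:L0}
converges absolutely, and that $\mu^{-\kappa}I(\mu)\to(2\pi)^\kappa L_0$. On the
other hand, by Proposition \ref{prop:smooth} and Taylor's formula there are
constants $c_0,c_1,\dots$ such that for every $m\ge1$
\[
I(\mu)=\sum_{j=0}^{\kappa+m-1}c_j\,\mu^j+O(\mu^{\kappa+m}).
\]
Comparing the two statements, we find $c_0=\dots=c_{\kappa-1}=0$ and
$c_\kappa=(2\pi)^\kappa L_0$. The theorem follows with
$L_j=(2\pi)^{-\kappa}c_{\kappa+j}$.
\end{proof}

\begin{remark}
The order of the remainder cannot be improved in general. Let $\mathrm{SO}(2)$
rotate $\R^2$, so that $\kappa=1$ and $\psi=X(x_1\xi_2-x_2\xi_1)$ with
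$X\in\g\simeq\R$. Take $a=\chi(x,\xi)\sigma(X)$, where $\chi(0)=1$, and
$\sigma\ge0$ is non-zero and supported away from $0$. Ordinary stationary phase
in $(x,\xi)$ then gives
$I(\mu)=(2\pi\mu)^2\int\sigma(X)X^{-2}\,dX+O(\mu^3)$.
\end{remark}

\end{document}
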